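\documentclass[paper=A4, DIV=12, numbers=noenddot]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{}{\newline}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}

\title{A short proof of the finite-index criterion\\
for abelian covers of the Chamanara surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen proved that
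the Veech group of a finite abelian cover of the Chamanara surface has finite
index in the Veech group of the base precisely when the monodromy of the cover
is periodic under the baker's map. We give a short proof that needs no formulas
for the action on monodromy vectors. It rests on the relation $P+P^{-1}=2$,
which every multitwist satisfies on homology. We also rederive their results on
periodic double covers and on free projective Veech groups.
\end{abstract}

A \emph{translation surface} $S$ is a connected surface with an atlas whose
coordinate changes are translations of the plane. We do not count singularities
as points of $S$. The derivatives of the orientation-preserving affine
diffeomorphisms of $S$ form the \emph{Veech group} $\Gamma(S)$. When $S$ has
finite area, the image of $\Gamma(S)$ in $\PSL(2,\RR)$ is called the
\emph{projective Veech group}.

If $\pi_1(S)$ is finitely generated, then $S$ has finitely many covers of each
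degree, so a finite-index subgroup of the affine group lifts to any given finite
cover. An \emph{infinite} translation surface, whose fundamental group is not
finitely generated, has uncountably many double covers already, and one has to
ask which covers retain most of the symmetries. A natural test case is the
finite-area surface $X$ of Chamanara~\cite{Cha}, shown in
Figure~\ref{fig:surface}. Its Veech group is generated by $-\Id$ and two
parabolic matrices $P_1,P_2$, and it contains the derivative
\[
	H=-P_1P_2=\begin{pmatrix}2&0\\0&\frac12\end{pmatrix}
\]
of the baker's map.

Finite covers of $X$ were studied through their monodromy by Hooper and
Trevi\~no~\cite{HT}. A normal cover with finite abelian deck group $G$ is given
by a surjection $h\colon H_1(X;\ZZ)\to G$, its \emph{defining vector}, and is
denoted by $Y_h$. The group $\Gamma(X)$ acts on defining vectors and contains
$\Gamma(Y_h)$, see Section~\ref{sec:surface}. The purpose of this note is to
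simplify the proof of the following equivalence, which is the main theorem of
Artigiani, Randecker, Sadanand, Valdez, and
Weitze-Schmith\"usen~\cite[Theorem~3]{ARSVW}. The bound on the index is a
by-product.

\begin{thm}[Finite index for abelian covers]\label{thm:main}
For a cover $Y_h$ of $X$ with finite abelian deck group $G$, the following are
equivalent:
\begin{enumerate}
	\item[(i)] the index $[\Gamma(X):\Gamma(Y_h)]$ is finite;
	\item[(ii)] there is an $n\geq1$ with $H^n\cdot h=h$.
\end{enumerate}
If $n$ is as in (ii) and $e$ is the exponent of $G$, the index is at most
$e^{2n}$.
\end{thm}

The substance is that (ii) implies (i). In \cite[Sections~4 and~5]{ARSVW}, the
actions of $P_1$, $P_2$, $H$, and $H^n$ are computed in coordinates. A finite set
of vectors is then defined by periodicity conditions, a vanishing sum, and a
family of linear relations. Each condition is shown to hold for the fixed points
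of $H^n$, and then to be preserved by $P_1$ and by $H$. We know of no other proof
in the literature.

We replace all of these steps by one observation. The $H$-orbit of $h$ generates
a finite subgroup $M$ of $\Hom(H_1(X;\ZZ),G)$, and
\[
	M+P_1^{-1}M \;=\; M+P_2M .
\]
Because $P_1$ and $P_2$ are multitwists, the left side is $P_1$-invariant and the
right side is $P_2$-invariant. So this finite group contains the whole orbit
of~$h$.

The algebraic device is an old one. It is the way to find a common invariant
subspace of two involutions from an eigenvector of their product, as in the
representation theory of dihedral groups. For pairs of operators that satisfy
quadratic equations, see \cite{NRRR} and \cite{DSvW}; the latter shows that the
universal algebra generated by such a pair has rank four over its center. Our
contribution is to notice that this device settles Theorem~\ref{thm:main}. The
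description of $\Gamma(Y_h)$ as a stabilizer comes from \cite{ARSVW}, and we
include a proof of it. Apart from textbook facts, the only result that we quote
for Theorem~\ref{thm:main} is Chamanara's determination of $\Gamma(X)$, which is
also the starting point of \cite{ARSVW}.

For completeness, we also derive \cite[Theorems~2 and~1]{ARSVW}. In the first of
these, $h$ is regarded as the sequence $(h_k)_{k\in\ZZ}$ of its values on the
standard loops of Section~\ref{sec:surface}.

\begin{thm}[Finite index for double covers]\label{thm:double}
For $G=\ZZ/2\ZZ$, the index $[\Gamma(X):\Gamma(Y_h)]$ is finite exactly when the
sequence $(h_k)_{k\in\ZZ}$ is periodic.
\end{thm}

\begin{thm}[Free projective Veech groups]\label{thm:free}
For each $r\geq1$, some infinite translation surface of finite area has a
projective Veech group that is free of rank $r$.
\end{thm}

\paragraph{Outline}
Section~\ref{sec:surface} describes $X$ and identifies the Veech groups of its
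abelian covers with stabilizers. Section~\ref{sec:homology} establishes the
quadratic relation for $P_1$ and $P_2$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Theorems~\ref{thm:double} and~\ref{thm:free} in
Section~\ref{sec:double}.

\section{The Chamanara surface and its covers}\label{sec:surface}

For $k\geq1$, put $I_k=(2^{-k},2^{1-k})$ and $J_k=(1-2^{1-k},1-2^{-k})$. In the
unit square, glue $\{1\}\times I_k$ to $\{0\}\times J_k$ by a translation to form
an edge $a_k$, and glue $I_k\times\{1\}$ to $J_k\times\{0\}$ by a translation to
form an edge $b_k$. Deleting the remaining boundary points gives the Chamanara
surface $X$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4]
\foreach \slope/\offset in {1/0,2/1.5}{
	\begin{scope}[shift={(\offset,0)}]
		\draw (0,0) rectangle (1,1);
		\foreach \len in {1,0.5,0.25,0.125,0.0625}{
			\draw[gray] (0,1-\len) -- (\len/\slope,1);
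			\draw[gray] (1-\len/\slope,0) -- (1,\len);
			\fill (0,1-\len) circle (0.01);
			\fill (\len,1) circle (0.01);
			\fill (1-\len,0) circle (0.01);
			\fill (1,\len) circle (0.01);
		}
		\foreach \num/\pos in {1/0.75,2/0.375,3/0.1875}{
			\node[right] at (1,\pos) {$a_{\num}$};
			\node[left] at (0,1-\pos) {$a_{\num}$};
			\node[above] at (\pos,1) {$b_{\num}$};
			\node[below] at (1-\pos,0) {$b_{\num}$};
		}
	\end{scope}
}
\end{tikzpicture}
\caption{The surface $X$, cut into cylinders along slope $1$ and along slope $2$.}
\label{fig:surface}
\end{figure}

For $i=1,2$, let $P_i$ be the shear
\begin{equation}\label{eq:shear}
	P_i(x,y)=(x,y)+3\,(x-y/i)\,(1,i),
	\qquad\text{so that}\quad
	P_1=\begin{pmatrix}4&-3\\3&-2\end{pmatrix},\quad
	P_2=\begin{pmatrix}4&-\frac32\\6&-2\end{pmatrix}.
\end{equation}
Multiplying the matrices gives $P_1P_2=-H$. We quote the following result from
\cite[Theorem~4]{Cha}; see also \cite{HR}, where the square is rotated by
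$45^\circ$.

\begin{prop}[Chamanara]\label{prop:chamanara}
The matrices $P_1$, $P_2$, and $-\Id$ generate $\Gamma(X)$. The images of $P_1$
and $P_2$ form a free basis of the projective Veech group.
\end{prop}

All covers in this note are connected and unbranched, and they carry the
translation structure pulled back from $X$. A \emph{translation} is an affine
diffeomorphism with derivative $\Id$.

\begin{lem}[Translations of normal covers]\label{lem:translations}
The translations of a normal cover $Y$ of $X$ are precisely its deck
transformations.
\end{lem}

\begin{proof}
Deck transformations are translations. For the converse, note that a maximal
horizontal geodesic of $X$ either is some $b_k$, of length $2^{-k}$, or runs
across the square and has length at least $1$. So the midpoints of the maximal
horizontal geodesics of length $\frac12$ in $Y$ form the fiber over the midpoint
of $b_1$. Every translation preserves this fiber, on which the deck group is
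transitive. It therefore agrees with a deck transformation at one point, and
hence on all of the connected surface $Y$.
\end{proof}

Taking $Y=X$, we see that each $A\in\Gamma(X)$ is the derivative of a unique
affine diffeomorphism $f_A$ of $X$.

For $k\geq1$, let $\gamma_k$ be a loop based at the center of the square that
crosses $a_k$ once, moving to the right, and meets no other edge. Let
$\gamma_{-k}$ be the analogous loop that crosses $b_k$, moving downward. Cutting
$X$ along the edges leaves a disk, so these loops are a free basis of $\pi_1(X)$.
We use the same letters for their homology classes and set $\gamma_0=0$.

Fix a finite abelian group $G$ and consider the abelian group
\[
	V=\Hom(\pi_1(X),G)=\Hom(H_1(X;\ZZ),G).
\]
Setting $h_k=h(\gamma_k)$ identifies $V$ with the group of sequences in $G^\ZZ$
with $h_0=0$. A \emph{defining vector} is a surjective $h\in V$, and $Y_h$ is the
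cover that belongs to $\ker h\leq\pi_1(X)$. The Veech group $\Gamma(X)$ acts on
$V$ by the group automorphisms
\[
	A\cdot h=h\circ (f_A)_*^{-1}.
\]
These conventions agree with those of \cite{ARSVW}.

\begin{prop}[Veech groups as stabilizers]\label{prop:stabilizer}
For every defining vector $h$,
\[
	\Gamma(Y_h)=\{A\in\Gamma(X) \mid
	A\cdot h=q\circ h \text{ for some } q\in\Aut(G)\}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:translations}, the deck group is the kernel of the derivative
map, so it is normal in the affine group of $Y_h$. Every affine diffeomorphism of
$Y_h$ thus descends to $Y_h/G=X$. Conversely, a lift of $f_A$ is affine with
derivative $A$. Hence $\Gamma(Y_h)$ consists of those $A\in\Gamma(X)$ for which
$f_A$ lifts to a homeomorphism of $Y_h$. By covering theory
\cite[Section~1.3]{Hat}, such a lift exists exactly when $(f_A)_*$ maps the normal
subgroup $\ker h$ onto itself, that is, when $\ker(A\cdot h)=\ker h$. Two
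surjections onto $G$ have the same kernel exactly when they differ by an
automorphism of $G$.
\end{proof}

\section{Action of the generators on homology}\label{sec:homology}

It is well known that $f_{P_1}$ and $f_{P_2}$ are multitwists \cite{Cha,HR}. We
check this in the course of the next proof.

\begin{lem}[The quadratic relation]\label{lem:quadratic}
As endomorphisms of $V$, we have $P_1+P_1^{-1}=P_2+P_2^{-1}=2$, and $-\Id$ acts
as multiplication by $-1$.
\end{lem}

\begin{proof}
The map $f_{-\Id}$ is the half-turn of the square. It exchanges the two copies of
each edge and so sends $\gamma_k$ to $-\gamma_k$.

Now fix $i\in\{1,2\}$ and cut the square along slope $i$ as in
Figure~\ref{fig:surface}. For $j\geq i$, two trapezoids join $a_{j-i+1}$ to $b_j$.
They glue to a cylinder $C_j$ whose core curve has holonomy $3\cdot2^{-j}(1,i)$.
For $i=2$, the middle parallelogram gives one more cylinder $C_1$, with holonomy
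$\frac12(1,2)$. In all cases, $x-y/i$ changes by $2^{-j}$ across $C_j$. By
\eqref{eq:shear}, the shear of $C_j$ with derivative $P_i$ that fixes one boundary
component turns the other one through $t_j$ full circumferences, where $t_j=3$
for the middle cylinder of slope $2$ and $t_j=1$ otherwise. Each point of $X$ has
a neighborhood meeting at most two cylinders, so these shears fit together to
give $f_{P_i}$.

Let $c_j$ be the core curve of $C_j$ and $\iota$ the algebraic intersection
number, with the appropriate sign. The formula for a Dehn twist on homology
\cite[Proposition~6.3]{FM} gives
\begin{equation}\label{eq:twist}
	(f_{P_i})_*\gamma=\gamma+\sum_{j\geq1}t_j\,\iota(c_j,\gamma)\,c_j .
\end{equation}
The sum is finite because a loop meets only finitely many cylinders. The $c_j$
are disjoint, so each is fixed by $(f_{P_i})_*$, and therefore
$((f_{P_i})_*-1)^2=0$. Equivalently, $(f_{P_i})_*+(f_{P_i})_*^{-1}=2$, and this
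relation passes to $V$.
\end{proof}

\section{Characterization of finite index}\label{sec:main}

\begin{lem}[A common invariant subgroup]\label{lem:key}
Let $A$ and $B$ be automorphisms of an abelian group with
$A+A^{-1}=B+B^{-1}=2$, and let $M$ be a subgroup with $ABM=M$. Then $W=M+BM$
satisfies $AW=BW=W$.
\end{lem}

\begin{proof}
From $B+B^{-1}=2$ we get $M+BM=M+B^{-1}M$. Applying $B$ to the right side gives
the left side, so $BW=W$. For the same reason, $A$ maps $M+A^{-1}M$ onto itself.
This subgroup is $W$, since $A^{-1}M=BM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Then $H^m\in\Gamma(Y_h)$ for some $m\geq1$, so $H^m\cdot h=q\circ h$
with $q\in\Aut(G)$ by Proposition~\ref{prop:stabilizer}. If $s$ is the order of
$q$, then $H^{ms}\cdot h=q^s\circ h=h$.

Assume (ii), and let $M\leq V$ be generated by $h,H\cdot h,\dots,H^{n-1}\cdot h$.
Then $|M|\leq e^n$, and $P_1P_2M=-HM=M$. By Lemmas~\ref{lem:quadratic}
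and~\ref{lem:key}, the subgroup $W=M+P_2M$ is invariant under $P_1$, $P_2$, and
$-\Id$, and hence under $\Gamma(X)$. It contains $h$, and the stabilizer of $h$
lies in $\Gamma(Y_h)$ by Proposition~\ref{prop:stabilizer}. Therefore
\[
	[\Gamma(X):\Gamma(Y_h)]\leq|\Gamma(X)\cdot h|\leq|W|\leq|M|^2\leq e^{2n}.
	\qedhere
\]
\end{proof}

\begin{rem}[Other surfaces]
The argument does not depend on how the two families of core curves intersect.
Let $\varphi$ and $\psi$ be multitwists of any oriented surface, each about a
locally finite family of disjoint curves, and fix a finite abelian cover. The
same proof shows that the elements of $\langle\varphi,\psi\rangle$ that lift form
a subgroup of finite index if and only if a positive power of $\varphi\psi$
lifts.
\end{rem}

\section{Special case of double covers}\label{sec:double}

Let $G=\ZZ/2\ZZ$. Then $\Aut(G)$ is trivial and $\Gamma(Y_h)$ is the stabilizer
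of $h$. The differences $u_k=h_k+h_{k-1}$ determine $h$, since $h_0=0$, and they
identify $V$ with $G^\ZZ$. In these coordinates, the Veech group acts through the
infinite dihedral group of symmetries of $\ZZ$. This is a reformulation of the
description in \cite[Section~6]{ARSVW}. The same group appears in \cite{HT} for
double covers of the ladder surface.

\begin{lem}[The generators act as reflections]\label{lem:dihedral}
For $u\in G^\ZZ$ and $k\in\ZZ$,
\[
	(P_1\cdot u)_k=u_{1-k},\qquad
	(P_2\cdot u)_k=u_{-k},\qquad
	(H\cdot u)_k=u_{k-1}.
\]
\end{lem}

\begin{proof}
We evaluate \eqref{eq:twist} modulo $2$, where all $t_j$ equal $1$ and
$c_j=\gamma_{j-i+1}+\gamma_{-j}$. Represent each $\gamma_k$, $k\neq0$, by a chord
of the square that joins the two copies of a point of its edge. Suppose that this
edge lies in a cylinder $C_j$ made of two trapezoids. Then the closed chord
crosses $c_j$ once, and it crosses once each piece of the square between the two
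trapezoids. These pieces belong to the cylinders in pairs, except for the middle
parallelogram when $i=2$. Modulo $2$, the twist therefore adds $c_j$ to
$\gamma_k$ if $i=1$, and it adds $c_j+c_1$ if $i=2$. The remaining case is that of
$\gamma_{-1}=c_1$ for $i=2$, and this class is fixed. Substituting, we find for
all $k\in\ZZ$ that
\[
	(f_{P_1})_*\gamma_k=\gamma_{-k},\qquad
	(f_{P_2})_*\gamma_k=\gamma_{-1}+\gamma_{-k-1}.
\]
Both maps are involutions modulo $2$, so $(P_1\cdot h)_k=h_{-k}$ and
$(P_2\cdot h)_k=h_{-1}+h_{-k-1}$. Taking differences gives the first two
formulas. The third follows from $H=-P_1P_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:dihedral}, the index is finite
exactly when $u$ is periodic. A period of $h$ is also a period of $u$. If $u$ has
period $n$, then $h_{k+2n}-h_k=2(u_1+\dots+u_n)=0$ for all $k$, so $h$ is
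periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $r\geq2$ and $m=r-1$. Choose $h$ so that $u$ is the indicator function of
$m\ZZ$. By Lemma~\ref{lem:dihedral}, the orbit of $u$ consists of the indicator
functions of the $m$ residue classes modulo $m$. Thus $\Gamma(Y_h)$ has index $m$
in $\Gamma(X)$, and it contains $-\Id$. By Proposition~\ref{prop:chamanara} and
Schreier's index formula, the projective Veech group of $Y_h$ is free of rank
$m+1=r$. The surface $Y_h$ has area $2$. Its fundamental group has index $2$ in a
free group of infinite rank, so it is not finitely generated.

For $r=1$, as in \cite{ARSVW}, we appeal to a known example. Bowman~\cite{Bow}
constructs a translation surface of infinite genus and finite area whose full
affine group is $\ZZ\times\ZZ/2\ZZ$, generated by a map with derivative $H$ and an
orientation-reversing involution. Its projective Veech group is therefore
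infinite cyclic.
\end{proof}

\begin{thebibliography}{ARSVW25}

\bibitem[ARSVW25]{ARSVW}
M.~Artigiani, A.~Randecker, C.~Sadanand, F.~Valdez, and G.~Weitze-Schmith\"usen,
\emph{Veech groups of covers of the Chamanara surface}, arXiv:2504.00956 (2025),
version dated November 18, 2026.

\bibitem[Bow13]{Bow}
J.~P. Bowman, \emph{The complete family of Arnoux--Yoccoz surfaces}, Geom.
Dedicata \textbf{164} (2013), 113--130. See Theorems~3.1 and~4.1 of
arXiv:1011.0658.

\bibitem[Cha04]{Cha}
R.~Chamanara, \emph{Affine automorphism groups of surfaces of infinite type}, In
the tradition of Ahlfors and Bers, III, Contemp. Math., vol.~355, Amer. Math.
Soc., 2004, pp.~123--145.

\bibitem[DSvW11]{DSvW}
V.~Drensky, J.~Szigeti, and L.~van Wyk, \emph{Algebras generated by two quadratic
elements}, Comm. Algebra \textbf{39} (2011), no.~4, 1344--1355.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
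University Press, 2012.

\bibitem[Hat02]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HR16]{HR}
F.~Herrlich and A.~Randecker, \emph{Notes on the Veech group of the Chamanara
surface}, arXiv:1612.06877 (2016).

\bibitem[HT19]{HT}
W.~P. Hooper and R.~Trevi\~no, \emph{Indiscriminate covers of infinite
translation surfaces are innocent, not devious}, Ergodic Theory Dynam. Systems
\textbf{39} (2019), 2071--2127.

\bibitem[NRRR88]{NRRR}
E.~A. Nordgren, M.~Radjabalipour, H.~Radjavi, and P.~Rosenthal, \emph{Quadratic
operators and invariant subspaces}, Studia Math. \textbf{88} (1988), 263--268.

\end{thebibliography}

\end{document}
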